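\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Lip}{Lip}

\title[Thin Loewner carpets in the plane]{Thin Loewner carpets and their direct construction in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheeger and Eriksson-Bique proved that for all $1<Q<Q'<2$ there are infinitely
many quasisymmetrically distinct $Q$-Loewner carpets with explicit snowflake
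embeddings onto $Q'$-Ahlfors regular subsets of the plane. We give a short proof
of this theorem which takes place entirely in the plane.

The carpets come from a substitution rule which replaces each edge of a lattice
graph by parallel strands and each vertex by points on a diagonal. In the limit,
a vertex becomes a Cantor set shared by all the adjacent edges, and averaging over
these Cantor sets yields the $(1,1)$-Poincar\'e inequality. Quasisymmetrically
distinct examples are obtained by changing only the initial graph. They are told
apart by a length--area estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about carpets of Hausdorff dimension less than $2$ which are Loewner
spaces. The first published examples are due to Cheeger and Eriksson-Bique
\cite{CE}, who also prescribed the dimension of the carpet and that of a snowflake
image in the plane. Our purpose is to give a simpler proof of their result,
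Theorem \ref{thm:main} below. We first recall the terminology, then state the
theorem and compare the two proofs.

\subsection{Carpets and Loewner spaces}
A \emph{carpet} is a space homeomorphic to the Sierpi\'nski carpet. If
$S\subset\C$ is a carpet, we call the components of $S^2\setminus S$ its
\emph{holes}. Their boundaries are the \emph{peripheral circles}. In a
\emph{circle carpet} these are all round. In a \emph{square carpet} they are all
boundaries of squares, including the outer one.

A compact metric space $(X,d)$ is \emph{$Q$-Ahlfors regular} if it carries a Borel
measure with $\mu(B(x,r))\asymp r^Q$ for $0<r\le\diam X$. Then $\mu$ is
comparable to $Q$-dimensional Hausdorff measure. The space satisfies a
\emph{$(1,1)$-Poincar\'e inequality} if there are $C,\tau$ such that, for all
Lipschitz functions $u$ and balls $B=B(x,r)$,
\begin{equation}\label{eq:PI}
\int_B|u-u_B|\,d\mu\le Cr\int_{B(x,\tau r)}\Lip u\,d\mu\,.
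\end{equation}
Here $u_B$ is the mean of $u$ on $B$, and
$\Lip u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. For $Q>1$, a space with these two
properties is $Q$-Loewner in the sense of Heinonen--Koskela \cite{HK}.

An embedding $f\colon X\to\C$ is an \emph{$\alpha$-snowflake mapping} if
$|f(x)-f(y)|\asymp d(x,y)^\alpha$. Such a map is \emph{quasisymmetric}: it distorts
ratios of distances $d(x,y)/d(x,z)$ by at most a fixed homeomorphism of
$[0,\infty)$. Two spaces are \emph{quasisymmetrically distinct} if there is no
quasisymmetric homeomorphism between them.

\subsection{The existence theorem}

\begin{theorem}[Cheeger--Eriksson-Bique \cite{CE}]\label{thm:main}
Let $1<Q<Q'<2$. There is an infinite family of pairwise quasisymmetrically distinct
carpets, each of which is $Q$-Ahlfors regular and satisfies a $(1,1)$-Poincar\'e
inequality. Every member $X$ of the family has the following further properties.
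\begin{itemize}
\item[1)] It is self-similar and has an explicit quasisymmetric embedding
$f\colon X\to\C$. The image is $Q'$-Ahlfors regular, so its Hausdorff dimension is $Q'$.
\item[2)] The set $f(X)$ is generated by explicit substitution rules.
\item[3)] The map $f$ is a $(Q/Q')$-snowflake mapping.
\item[4)] One quasiconformal map of $\C$ takes $f(X)$ to a circle carpet, and
another takes it to a square carpet.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:selfsim}
As in \cite{CE}, \emph{self-similar} means generated by a finite list of
substitution rules. Our list has at most four members. At each step one of them is
applied to all edges, and the pieces of a given level are translates of at most
$16$ sets.
\end{remark}

\subsection{Earlier work}
Laakso \cite{La} constructed $Q$-regular spaces with a $(1,1)$-Poincar\'e inequality
for every $Q>1$, and Cheeger--Kleiner \cite{CK} gave a general construction of spaces
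with this inequality as inverse limits of graphs. Neither yields Loewner carpets.
Unpublished examples of Kleiner are reported in \cite{CE}. For later work on
substitution spaces and the Loewner property, see \cite{AE,DE}.

The proof in \cite{CE} has three parts. First, the theory of \cite{CK} is extended to
quotiented inverse systems, whose Gromov--Hausdorff limits satisfy \eqref{eq:PI}.
Next, three kinds of substitution rules are shown to produce such systems together
with planar embeddings. Finally, the examples are distinguished by a rigidity theorem
of Kleiner for blow-ups of quasisymmetric maps, whose proof uses the differentiation
theory of metric measure spaces.

\subsection{The direct method}
We start from a set $K\subset\C$ and put a metric on it, so that $f$ is the inclusion.
No inverse systems, limits of abstract spaces or differentiation are needed.

Several features of the construction come from \cite{CE}: parallel copies of a graph,
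diagonal translation of the copies at a crossing, wiggling to gain length, a height
function, and alternation of rules to reach all dimensions. The simplification is that
we use the \emph{same} diagonal translations at every vertex, and adjust the lengths
of the strands by the single formula \eqref{eq:length}. All edges at a vertex then end
on one common Cantor set. This reduces the Poincar\'e inequality to the triangle
inequality and a telescoping sum. The argument can be viewed as a discrete form of
Semmes' pencils of curves \cite{Se}.

To distinguish the examples we keep the rules fixed and let the initial graph be a
longer and longer ring. The invariant is the supremum, over pairs of holes, of the
carpet modulus of Bonk--Merenkov \cite{BM}, a version of Schramm's transboundary
modulus \cite{Sc}. Extremal pairs of holes were already used in \cite{BM} to study
the standard square carpets.

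\begin{remark}
Our invariant is global, whereas the one in \cite{CE} is read off from tangent cones.
That additional information is not part of Theorem \ref{thm:main}, and we do not
recover it. Nor do we treat the general framework of \cite{CE}, or its embedding
theorem for arbitrary planar Loewner spaces.
\end{remark}

\subsection{Overview of the remaining sections}
Section \ref{sec:rule} gives the substitution rule. Section \ref{sec:limit} constructs
the set, the measure and the metric. Section \ref{sec:PI} proves the Poincar\'e
inequality. These three sections are elementary and self-contained.

Section \ref{sec:carpet} shows that the set is a carpet and uniformizes it. The general
theorems that we quote are stated there; none is taken from \cite{CE}.

Section \ref{sec:distinct} distinguishes the examples and completes the proof.

\subsection{Notation and conventions}
We identify $\C$ with $\mathbb R^2$ and $S^2$ with $\C\cup\{\infty\}$. We write
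$A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constant $C$
may depend on the carpet under consideration, but not on points, levels or functions.
The \emph{$r$-neighborhood} of a planar set is closed and is taken in the maximum norm.
The edge of a graph with endpoints $p,q$ is written $[p,q]$.

\section{A substitution rule for graded graphs}\label{sec:rule}

\subsection{The rule}
\begin{definition}
A \emph{graded graph} is a finite union $G$ of edges of the lattice $\Z^2$, in which
each vertex $p$ has a \emph{height} $H(p)\in\Z$ and a \emph{label} $\ell_p$. The label
is one of the four linear forms $(z_1,z_2)\mapsto\pm z_1\pm z_2$, and we require
\[
H(q)-H(p)=\ell_p(q-p)=\ell_q(q-p)\qquad\text{for every edge }[p,q]\text{ of }G\,.
\]
\end{definition}

In particular, adjacent vertices have heights differing by $1$. The rule depends on
positive integers $n,w,k,L$ such that
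\begin{equation}\label{eq:param}
20\mid n,\quad k=2m+1\ge3,\quad L\text{ is even},\quad kw\le \frac n{20},\quad
2n\le L\le\frac{(w-1)n}5\,.
\end{equation}
Put $v=(w,w)$.

For an integer $1\le b\le (w-1)n/10$, we define a \emph{comb}, a simple lattice path
of length $n+2b$ from $(0,0)$ to $(n,0)$. Start with the straight segment. For
$t=0,\dots,n/10-1$, replace the unit edge which starts at $(2n/5+2t,0)$ by the other
three sides of the rectangle above it of height
\[
\min\{w-1,\ b-t(w-1)\}\,,
\]
provided this number is positive. These \emph{teeth} lie in
$[2n/5,3n/5]\times[0,w-1]$, and there is at least one. Vertical combs are obtained by
reflection in the diagonal $z_1=z_2$.

Let $e=[p,q]$ be an edge of a graded graph $G$, with $q-p\in\{(1,0),(0,1)\}$, and put
$\sigma=H(q)-H(p)$. For $-m\le i\le m$, the \emph{$i$-th strand} of $e$ is the
translated comb which joins $np+iv$ to $nq+iv$ and has length
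\begin{equation}\label{eq:length}
L+\sigma\big(\ell_q(iv)-\ell_p(iv)\big)\,.
\end{equation}
This length is even and differs from $L$ by at most $n/10$, so the comb exists by
\eqref{eq:param}. Let $G'$ be the union of all strands of all edges of $G$. The edges
on the strands of $e$ are the \emph{children} of $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.17]
\draw[dashed] (-6,-6) rectangle (6,6);
\draw[dashed] (34,-6) rectangle (46,6);
\foreach \i in {-3,0,3}{
 \draw (\i,\i) -- ++(16,0) -- ++(0,2) -- ++(1,0) -- ++(0,-2) -- ++(1,0)
   -- ++(0,2) -- ++(1,0) -- ++(0,-2) -- ++(1,0) -- ++(0,1) -- ++(1,0)
   -- ++(0,-1) -- ++(19,0);
 \draw (\i,\i) -- (\i,-11);
 \fill (\i,\i) circle (0.4);
 \fill (\i+40,\i) circle (0.4);}
\end{tikzpicture}
\caption{The strands of a horizontal edge for $k=3$, not to scale. The hubs are dashed.
In the left hub the strands cross those of an edge pointing down.}
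\end{figure}

The \emph{hub} of a vertex $p$ is the $n/20$-neighborhood of $np$. The following facts
are immediate from $kw\le n/20$.
\begin{itemize}
\item The strands of $e$ lie in the $n/20$-neighborhood of $ne$. They are pairwise
disjoint, since they use different rows, or different columns.
\item Strands of different edges can therefore meet only in the hub of a common
endpoint $p$. In and next to this hub, the $i$-th strand of an edge $[p,q]$ is a
straight segment issuing from $np+iv$ in the direction $q-p$.
\end{itemize}

We grade $G'$ as follows. On the $i$-th strand of $e$, the height $H'$ starts at
$LH(p)+\ell_p(iv)$ and changes by $\sigma$ across each edge. A vertex in the hub of $p$
gets the label $\ell_p$. Every other vertex has degree two and gets the label dictated
by $H'$, with the sign $+$ for a coefficient which is left undetermined.

\begin{lemma}\label{lem:rule}
The graph $G'$ is a well defined graded graph. Moreover:
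\begin{itemize}
\item[1)] Each edge of $G'$ has one parent, and each edge of $G$ has $kL$ children.
\item[2)] If the vertex $z$ lies on a strand of $e$ and $p$ is an endpoint of $e$, then
$|H'(z)-LH(p)|\le 3L/2$.
\item[3)] If $z$ lies on strands of two different edges, then these edges have a common
endpoint $p$, and $|H'(z)-LH(p)|\le L/20$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:length}, the height on the $i$-th strand of $e$ ends at
$LH(q)+\ell_q(iv)$. Since $H'$ is monotone on the strand, 2) follows. On the straight
part of the strand near $np$ we have
\begin{equation}\label{eq:hub}
H'(z)=LH(p)+\ell_p(z-np)\,,
\end{equation}
and the same holds at $q$. The right side does not depend on the strand. Hence $H'$ is
well defined and is compatible with the labels. Also, 3) follows from \eqref{eq:hub},
because $n/10\le L/20$.

Two segments in a hub have no common edge: either they lie on different lines, or they
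leave the same point in opposite directions. Finally, the second term of
\eqref{eq:length} is odd in $i$, so the lengths of the strands of $e$ add up to $kL$.
\end{proof}

The strands of $e$, with their labels, are determined by $e,\ell_p,\ell_q$. Thus
$G\mapsto G'$ is a substitution rule for labelled edges, of which there are $16$ up to
translation. It commutes with reflection in the diagonal.

\subsection{Choice of parameters}
Fix $1<Q<Q'<2$. For a multiple $n$ of $20$, put
\[
\beta=Q'/Q,\qquad \lambda=n^{\beta},\qquad\kappa=n^{Q'-\beta},\qquad
w=\lfloor n/(40\kappa)\rfloor\,.
\]
Let $k^-\le\kappa\le k^+$ be the nearest odd integers on either side of $\kappa$, and
let $L^-\le\lambda\le L^+$ be the nearest even integers on either side of $\lambda$.
As $n\to\infty$ we have $\kappa\to\infty$, $\lambda/n\to\infty$ and
$\kappa\lambda/n^2\to0$. We can therefore fix $n$ so large that \eqref{eq:param} holds
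for all four pairs $(k^\pm,L^\pm)$.

Put $k_j=k^+$ if $k_1\cdots k_{j-1}\le\kappa^{j-1}$, and $k_j=k^-$ otherwise. Choose
$L_j$ in the same way, using $\lambda$. By induction, the products $k_1\cdots k_j$ and
$L_1\cdots L_j$ stay within a factor $2$ of $\kappa^j$ and $\lambda^j$. Hence
\begin{equation}\label{eq:scales}
s_j:=\frac1{L_1\cdots L_j}\asymp n^{-j\beta},\qquad
\prod_{t=1}^jk_tL_t\asymp n^{jQ'}\asymp s_j^{-Q}\,.
\end{equation}

Now fix an integer $N\ge5$. Let $G_0$ consist of all lattice edges having at least one
endpoint on the boundary of the square $[0,N]^2$. Use $z_1+z_2$ as the height and as
every label. For $j\ge1$, let $G_j$, with height $H_j$, be obtained from $G_{j-1}$ by
the rule with parameters $(n,w,k_j,L_j)$. Only $G_0$, and not the rules, depends on $N$.

\begin{lemma}\label{lem:junction}
There is $R$ such that, for every $j$ and every edge $e$ of $G_j$, any two vertices on
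the strands of $e$ are joined in $G_{j+1}$ by a path of at most $R$ edges.
\end{lemma}

\begin{proof}
Call a vertex a \emph{junction} if it has edges going down and right, or edges going
left and up. Every vertex of $G_0$ is a junction or is adjacent to one. Every strand has
a junction at a corner of its first tooth, and has at most $2L^+$ edges. So an endpoint
$p$ of $e$ is joined in $G_j$ to a junction $q$ by at most $2L^+$ edges. The $i$-th
strands of these edges join $np+iv$ to $nq+iv$.

By symmetry, assume that $q$ has edges going down and right, and write $k_{j+1}=2m+1$.
From $nq+iv$, go down along the $i$-th strand of the first edge to $nq+(iw,-mw)$. Then
go left along the $(-m)$-th strand of the second edge to $nq-mv$. In this way every
strand of $e$ is joined to the same point by a path of bounded length.
\end{proof}

\section{The limit set and its snowflake metric}\label{sec:limit}

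\subsection{Cells and uniformity of the measure}
Let $\Sigma$ be the compact space of sequences $\omega=(e_0,e_1,\dots)$, where $e_0$ is
an edge of $G_0$ and $e_{j+1}$ is a child of $e_j$. The segment $n^{-j-1}e_{j+1}$ lies
in the $n^{-j}/20$-neighborhood of $n^{-j}e_j$. So these segments converge to a point
$\pi(\omega)$, which depends continuously on $\omega$. Put
\[
K=K^N:=\pi(\Sigma)\,.
\]
This is the Hausdorff limit of the sets $n^{-j}G_j$. For an edge $e$ of $G_j$, let
$\Sigma_e=\{\omega\mid e_j=e\}$, and call $K_e=\pi(\Sigma_e)$ a \emph{cell} of level
$j$. Summing a geometric series gives:
\begin{equation}\label{eq:cell}
K_e\text{ lies in the }n^{-j}/10\text{-neighborhood of }n^{-j}e\,.
\end{equation}
In particular $\diam K_e<2n^{-j}$. Also, for edges $e,e'$ of $G_j$,
\begin{equation}\label{eq:adjacent}
\dist(K_e,K_{e'})<n^{-j}/2\quad\Longrightarrow\quad e\text{ and }e'
\text{ have a common endpoint}\,.
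\end{equation}

Let $\PP$ be the probability measure on $\Sigma$ which gives equal mass to all sets
$\Sigma_e$ of the same level, and let $\mu=\pi_*\PP$. By Lemma \ref{lem:rule} and
\eqref{eq:scales},
\begin{equation}\label{eq:mass}
\PP(\Sigma_e)\asymp n^{-jQ'}\asymp s_j^Q\qquad\text{for }e\text{ in }G_j\,.
\end{equation}
A disk of radius $2n^{-j}$ centered on $K$ contains a cell of level $j$, and by
\eqref{eq:cell} it meets boundedly many. Hence $K$ is $Q'$-Ahlfors regular in the
Euclidean metric. In particular it has area zero.

\subsection{The metric}
For $x,y\in K$ define
\[
d(x,y)=\inf\Big\{\sum_{t=1}^T|x_t-x_{t-1}|^\beta\ \Big|\
x_0=x,\ x_T=y,\ x_1,\dots,x_{T-1}\in K\Big\}\,.
\]
The triangle inequality is clear. Since $\beta>1$, the issue is to show that chains
with small steps do not provide shortcuts. This is what the heights are for.

\begin{proposition}\label{prop:metric}
We have $d(x,y)\asymp|x-y|^\beta$ for all $x,y\in K$.
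\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} The heights converge to a function $h$ on $K$ with
\begin{equation}\label{eq:holder}
|h(x)-h(y)|\lesssim|x-y|^\beta\,.
\end{equation}

Let $\omega=(e_j)\in\Sigma$ and let $p_j$ be either endpoint of $e_j$. By 2) of Lemma
\ref{lem:rule}, the numbers $s_jH_j(p_j)$ and $s_{j+1}H_{j+1}(p_{j+1})$ differ by at
most $3s_j/2$. Since $L_j\ge40$, they have a limit $h(\omega)$, independent of the
choice of endpoints, and
\begin{equation}\label{eq:height}
|h(\omega)-s_jH_j(p_j)|\le2s_j\,.
\end{equation}
If $|\pi(\omega)-\pi(\omega')|<n^{-j}/2$, then by \eqref{eq:adjacent} we can use the
same $p_j$ for both sequences. So $|h(\omega)-h(\omega')|\le4s_j$. As $h$ is bounded
and $s_j\asymp n^{-j\beta}$, it descends to a function on $K$ satisfying
\eqref{eq:holder}.

\medskip
\noindent{\bf Step 2.} The lower bound for $d$. (The upper bound is trivial.)

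Let $x\ne y$, and let $j\ge0$ be the least integer with $|x-y|>4n^{-j}$. Then
$s_j\asymp|x-y|^\beta$. We must show that the sum for any chain $x_0,\dots,x_T$ from
$x$ to $y$ is $\gtrsim s_j$. This is clear if some step has length at least
$n^{-j-1}/2$, so assume that all steps are shorter.

Choose $\omega^t\in\pi^{-1}(x_t)$ and let $e^t$ be its edge of level $j$. Call $t$ a
\emph{switch} if $e^t\ne e^{t+1}$. By \eqref{eq:adjacent}, the edges of level $j+1$ of
$\omega^t$ and $\omega^{t+1}$ have a common endpoint. So at a switch, 3) of Lemma
\ref{lem:rule} and \eqref{eq:height} give a common endpoint $p^t$ of $e^t$ and
$e^{t+1}$ with
\[
|h(x_t)-s_jH_j(p^t)|\le s_j/20+2s_{j+1}\le s_j/10\,.
\]
Since $|x-y|>4n^{-j}$, the edges $e^0$ and $e^T$ have no common endpoint. Hence there
are consecutive switches $t<t'$ with $p^t\ne p^{t'}$. These are the two endpoints of
$e^{t+1}=e^{t'}$, so their heights differ by $1$. By \eqref{eq:holder},
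\[
\frac45s_j\le|h(x_t)-h(x_{t'})|\lesssim\sum_{r=1}^T|x_r-x_{r-1}|^\beta\,.\qedhere
\]
\end{proof}

Put $X=X_N:=(K,d)$ and let $f\colon X\to\C$ be the inclusion. By Proposition
\ref{prop:metric}, $X$ is a compact metric space and $f$ is a snowflake mapping with
exponent $1/\beta=Q/Q'$. Further, $(X,\mu)$ is Ahlfors regular of dimension
$Q'/\beta=Q$, and cells of level $j$ have $d$-diameter $\lesssim s_j$.

\section{The Poincar\'e inequality}\label{sec:PI}

In this section balls refer to the metric $d$. Fix a Lipschitz function $u$ on $X$.

Let $c_1,c_2,\dots$ be independent, with $c_t$ uniformly distributed on the $k_t$
integers of absolute value less than $k_t/2$. For a vertex $p$ of $G_j$ put
\[
u_j(p)=\mathbb E\ u\Big(n^{-j}p+\sum_{t>j}c_tn^{-t}v\Big)\,.
\]
If $e$ is any edge at $p$, then $np+c_{j+1}v$ is an endpoint of a child of $e$. By
iteration, the argument of $u$ above lies in $K_e$. Thus $u_j(p)$ is an average of
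values of $u$ on $K_e$, \emph{for every edge $e$ at $p$}. By definition,
\begin{equation}\label{eq:average}
u_j(p)=\frac1{k_{j+1}}\sum_{|i|<k_{j+1}/2}u_{j+1}(np+iv)\,.
\end{equation}

\begin{lemma}\label{lem:edge}
For every edge $e=[p,q]$ of $G_j$,
\[
|u_j(p)-u_j(q)|\lesssim s_j^{1-Q}\int_{K_e}\Lip u\,d\mu\,.
\]
\end{lemma}

\begin{proof}
Put $\nabla(e)=|u_j(p)-u_j(q)|/s_j$. Apply \eqref{eq:average} at $p$ and $q$, and use
the triangle inequality along each strand of $e$. This gives
\[
\nabla(e)\le\frac1{k_{j+1}L_{j+1}}\sum_{e'\text{ child of }e}\nabla(e')\,.
\]
The right side is the mean over the children. Iterating, we get for all $J\ge j$
\[
\nabla(e)\le\frac1{\PP(\Sigma_e)}\int_{\Sigma_e}\nabla(e_J)\,d\PP(\omega)\,,
\qquad\omega=(e_0,e_1,\dots)\,.
\]
Now $s_J\nabla(e_J)$ is at most the oscillation of $u$ on $K_{e_J}$. This cell contains
$\pi(\omega)$ and has diameter $\lesssim s_J$. So the integrands are uniformly bounded,
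and $\limsup_J\nabla(e_J)\lesssim\Lip u(\pi(\omega))$. The claim follows from Fatou's
lemma for upper limits and \eqref{eq:mass}.
\end{proof}

\begin{proposition}\label{prop:PI}
The space $(X,d,\mu)$ satisfies a $(1,1)$-Poincar\'e inequality.
\end{proposition}

\begin{proof}
Enlarge the constant $R$ of Lemma \ref{lem:junction} so that it exceeds the number of
edges of the connected graph $G_0$. For a large constant $C$ put
\[
A_j(x)=s_j^{1-Q}\int_{B(x,Cs_j)}\Lip u\,d\mu\,.
\]
Suppose $x\in K_e$, where $e$ is an edge of $G_j$ with an endpoint $p$, and suppose
$p'$ is joined to $p$ by a path of at most $R$ edges. If $C$ is large enough, the cells
of these edges lie in $B(x,Cs_j)$. So Lemma \ref{lem:edge} gives
\begin{equation}\label{eq:near}
|u_j(p)-u_j(p')|\lesssim A_j(x)\,.
\end{equation}

For $x\in K$ choose $(e_j)\in\pi^{-1}(x)$ and endpoints $p_j(x)$ of $e_j$. Then
$u_j(p_j(x))\to u(x)$. The vertices $np_j(x)+iv$ and $p_{j+1}(x)$ all lie on strands of
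$e_j$. By \eqref{eq:average}, Lemma \ref{lem:junction} and \eqref{eq:near},
\[
|u_j(p_j(x))-u_{j+1}(p_{j+1}(x))|\lesssim A_{j+1}(x)\,.
\]

Let $B=B(x_0,r)$. Let $j\ge0$ be the largest integer such that the Euclidean diameter of
$B$ is less than $n^{-j}/2$, or $j=0$ if there is none. In both cases $s_j\lesssim r$.
For $x,y\in B$, the vertices $p_j(x)$ and $p_j(y)$ are joined by at most $R$ edges, by
\eqref{eq:adjacent} or by the choice of $R$. Telescoping, we obtain
\[
|u(x)-u(y)|\lesssim\sum_{t\ge j}\big(A_t(x)+A_t(y)\big)\,.
\]
Choose $\tau$, independent of $B$, with $r+Cs_j\le\tau r$. By Fubini's theorem and
Ahlfors regularity,
$\int_BA_t\,d\mu\lesssim s_t\int_{B(x_0,\tau r)}\Lip u\,d\mu$ for $t\ge j$. Average the
last display over $y\in B$ and integrate over $x\in B$. Since
$\sum_{t\ge j}s_t\lesssim r$, we get \eqref{eq:PI}.
\end{proof}

\section{The limit sets are carpets which can be uniformized}\label{sec:carpet}

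\subsection{Peripheral circles}
We quote two standard results.

\begin{theorem}[Semmes, Korte]\label{thm:korte}
Let $X$ be a compact $Q$-Ahlfors regular space, $Q>1$, with a $(1,1)$-Poincar\'e
inequality. There is $C$ such that any $x,y\in X$ are joined by a path of length at most
$Cd(x,y)$, and any two points of $B(z,r)\setminus B(z,r/2)$ are joined by a path in
$B(z,Cr)\setminus B(z,r/C)$.
\end{theorem}

See \cite[Chapter 8]{HKST} for the first assertion and \cite[Theorem 3.3]{Ko} for the
second. The equivalence of \eqref{eq:PI} with the upper gradient formulation used there
is proved in \cite{Ke}.

\begin{theorem}[Whyburn \cite{Wh}]\label{thm:whyburn}
A nondegenerate, locally connected continuum in $\C$ with empty interior and no local
cut points is a carpet. The holes of a carpet in $\C$ are Jordan domains with disjoint
closures, and their diameters tend to zero.
\end{theorem}

From now on distances are Euclidean. Call a carpet $S\subset\C$ \emph{uniform} if it
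has area zero and there are $C,\delta>0$ with the following properties.
\begin{itemize}
\item (Uniform quasicircles.) Any two points $a,a'$ of a peripheral circle bound an arc
of that circle with diameter at most $C|a-a'|$.
\item (Uniform relative separation.) For distinct holes $D,D'$,
\[
\dist(\partial D,\partial D')\ge\delta\min\{\diam\partial D,\diam\partial D'\}\,.
\]
\end{itemize}

The proof of the next proposition is a condensed version of the argument in
\cite[Section 2]{CE}.

\begin{proposition}\label{prop:carpet}
The set $K$ is a uniform carpet.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:korte} and Propositions \ref{prop:metric} and \ref{prop:PI}, there
is $A\ge2$ such that the following hold for $x,y,a\in K$.
\begin{itemize}
\item[(i)] The points $x,y$ are joined in $K$ within distance $A|x-y|$ of $x$.
\item[(ii)] If $|x-a|=|y-a|=t>0$, then $x,y$ are joined in
$K\cap\{z\mid t/A\le|z-a|\le At\}$.
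\end{itemize}
For (ii), note that $d(x,a)\asymp d(y,a)$. Since $X$ is connected, we can pass from $x$
to $y$ through boundedly many annuli as in Theorem \ref{thm:korte}.

By (i), $K$ is connected and locally connected. By (ii), it has no local cut points. It
has area zero, so it is a carpet by Theorem \ref{thm:whyburn}.

Let $D$ be a hole and let $a\ne a'$ be points of $\partial D$. In the closed Jordan
region $S^2\setminus D$, two paths whose endpoints are interlaced on the boundary must
meet. So (ii) gives:
\begin{itemize}
\item[$(*)$] If both arcs of $\partial D$ from $a$ to $a'$ contain a point at distance
$t>0$ from $a$, then every path from $a$ to $a'$ in $S^2\setminus D$ meets
$K\cap\{z\mid t/A\le|z-a|\le At\}$.
\end{itemize}

\noindent{\bf Step 1.} Uniform quasicircles.
Take $t=2A^2|a-a'|$. The path from $a$ to $a'$ given by (i) misses the set in $(*)$.
So one of the two arcs stays within distance $t$ of $a$.

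\medskip
\noindent{\bf Step 2.} Uniform relative separation.
Let $a\in\partial D$ and $b\in\partial D'$ realize the distance $r>0$ between two
peripheral circles. Suppose that both circles have diameter greater than $8A^4r$. Then
there are $a'\in\partial D$ and $b'\in\partial D'$ at distance exactly $4A^4r$ from
$a$. Go from $a$ to $b$ by (i), then through $D'$ to $b'$, and then to $a'$ by (ii).
This path avoids $D$, and its points in $K$ are at distance at most $Ar$ or at least
$4A^3r$ from $a$. This contradicts $(*)$ with $t=2A^2r$.
\end{proof}

\subsection{Circle carpets and square carpets}
The remaining results that we quote are collected here. A \emph{square carpet in a
rectangle} is a carpet whose outer peripheral circle bounds the rectangle and whose
bounded holes are squares, all sides being parallel to the axes.

\begin{theorem}[Bonk, Ntalampekos, Bonk--Merenkov]\label{thm:unif}
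Let $S\subset\C$ be a uniform carpet.
\begin{itemize}
\item[1)] Its bounded holes satisfy $(\diam E)^2\lesssim\area E$;
\cite[Proposition 4.3]{Bo}.
\item[2)] Every quasisymmetric embedding $S\to\C$ extends to a quasiconformal
homeomorphism of $S^2$, possibly reversing orientation; \cite[Proposition 5.1]{Bo}.
\item[3)] Some quasiconformal homeomorphism of $S^2$ makes all peripheral circles of $S$
round; \cite[Theorem 1.1]{Bo}.
\item[4)] Given four points on the outer peripheral circle, there is a quasisymmetric map
of $S$ onto a square carpet of area zero in a rectangle, taking these points to the
corners; \cite[Chapter 3]{Nt}.
\end{itemize}
In addition:
\begin{itemize}
\item[5)] If an orientation preserving quasisymmetric map between square carpets of area
zero in $[0,\theta]\times[0,1]$ and $[0,\theta']\times[0,1]$ fixes $0$ and takes corners
to corners, then $\theta=\theta'$; \cite[Theorem 1.4]{BM}.
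\end{itemize}
\end{theorem}

\begin{corollaryX}
\end{corollaryX}
\end{document}
```

The listing above stops after Theorem 5.4. The text below replaces its last three lines, from `\begin{corollaryX}` onward, and completes the paper.

```latex
\begin{proposition}\label{prop:unif}
There are quasiconformal maps of $\C$ taking $K$ to a circle carpet and to a square
carpet.
\end{proposition}

\begin{proof}
For the circle carpet, use 3) of Theorem \ref{thm:unif} and compose with a M\"obius
transformation so that $\infty$ is fixed.

For the square carpet we use symmetry to make the rectangle in 4) a square; compare
\cite{WW}. The reflection $\iota$ in the diagonal preserves $G_0$, and hence $K$. The
two extreme points $a,c$ of $K$ on the diagonal lie on the outer circle, and $\iota$
exchanges the two arcs between them. Choose $b$ inside one of these arcs, and apply 4)
to $a,b,c,\iota(b)$. After a similarity, we get a map $\phi$ onto a square carpet in
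$[0,\theta]\times[0,1]$ with $\phi(a)=0$. The map
$\theta^{-1}\,\iota\circ\phi\circ\iota\circ\phi^{-1}$ satisfies the hypotheses of 5)
with $\theta'=1/\theta$. So $\theta=1$.

Extend $\phi$ to $S^2$ by 2), and compose with $\iota$ if necessary to preserve
orientation. The image of $\infty$ lies outside the closed unit square. Move it back to
$\infty$ by a diffeomorphism of $S^2$ which is the identity on that square.
\end{proof}

\section{Distinguishing the carpets by carpet modulus}\label{sec:distinct}

\subsection{The invariant}
We say that a property holds for \emph{almost every path} in $S^2$ if the exceptional
paths form a family of conformal modulus zero. Quasiconformal maps preserve such
families. Almost every path is rectifiable and meets a given compact set of area zero
in a set of length zero. By Fubini's theorem, a property of almost every path holds for
Lebesgue almost every vertical segment across a rectangle. See \cite{Va} for these facts.

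\begin{definition}
Let $D\ne D'$ be holes of a uniform carpet $S$. Weights $\rho(E)\ge0$ on the remaining
holes $E$ are \emph{admissible} if
\[
\sum_{E\cap\gamma\ne\emptyset}\rho(E)\ge1
\qquad\text{for almost every path }\gamma\text{ from }D\text{ to }D'\,.
\]
Let $M(D,D')$ be the infimum of $\sum\rho(E)^2$ over admissible weights, and put
\[
M(S)=\sup_{D\ne D'}M(D,D')\,.
\]
\end{definition}

\begin{lemma}\label{lem:invariant}
For uniform carpets, $M(S)$ is finite and is invariant under quasisymmetric
homeomorphisms.
\end{lemma}

\begin{proof}
A quasisymmetric homeomorphism extends to a quasiconformal map of $S^2$ by 2) of Theorem
\ref{thm:unif}. The extension takes holes to holes and admissible weights to admissible
weights, and so does its inverse. This proves invariance.

Let $\delta\le1$ be a separation constant for $S$. Given two holes, name them so that
$D$ is bounded and $r:=\diam\partial D\le\diam\partial D'$. The Lipschitz function
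\[
\psi=\min\{1,\dist(\cdot,D)/(\delta r)\}
\]
equals $0$ on $D$ and $1$ on $D'$. Let $\rho(E)$ be the length of the interval
$\psi(E)$. For almost every path $\gamma$ from $D$ to $D'$, we have
$\psi(\gamma)=[0,1]$, while $\psi(\gamma\cap S)$ has measure zero. So $\rho$ is
admissible.

Fix $x\in D$. If $\rho(E)>0$, then $\partial E$ meets the disk of radius $2r$ about $x$.
By separation, boundedly many such holes have $\diam\partial E\ge r$, and for these
$\rho(E)\le1$. The others are bounded and lie in the disk of radius $3r$ about $x$. For
them, 1) of Theorem \ref{thm:unif} gives
\[
\rho(E)^2\le\frac{(\diam E)^2}{(\delta r)^2}\lesssim\frac{\area E}{r^2}\,.
\]
Hence $\sum\rho(E)^2$ is bounded independently of $D,D'$.
\end{proof}

\subsection{Long rings have large modulus}
We need two observations about $K=K^N$.

\begin{lemma}\label{lem:barrier}
\begin{itemize}
\item[1)] For each edge $e$ of $G_0$, the cell $K_e$ contains a path joining the
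endpoints of $e$.
\item[2)] For each integer $2\le a\le N-2$, the segments $\{a\}\times(1,2]$ and
$\{a\}\times[-2,-1)$ are disjoint from $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For 1), replace $e$ by its $0$-th strand, replace each edge of that strand by its
$0$-th strand, and so on. Parametrize each strand by the interval used for the edge it
replaces. After rescaling, these paths have the same endpoints as $e$, and they converge
uniformly to a path in $K_e$.

For 2), let $p=(a,1)$ and $I=\{a\}\times[1,2]$. We claim that the only edge of $G_j$
which meets $n^jI$ is the vertical edge with upper endpoint $n^jp$. This is true for
$j=0$. Assume it for $j$. All other edges of $G_j$ have distance at least $1$ from
$n^jI$ in the maximum norm, so their strands miss $n^{j+1}I$. The strands of the given
edge with $i\ne0$ miss the vertical line through $n^{j+1}p$. Its $0$-th strand ends at
$n^{j+1}p$, arriving from below. This proves the claim. By \eqref{eq:cell}, a point of
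$K\cap I$ lies in the cell of this edge for every $j$, so it equals $p$. The lower
segment is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:long}
There is $c>0$, independent of $N$, such that $M(K^N)\ge c(N-4)$.
\end{proposition}

\begin{proof}
By \eqref{eq:cell}, the segments $[2,N-2]\times\{\pm2\}$ lie in holes $D_\pm$. Applying
1) of Lemma \ref{lem:barrier} to the boundary of $[0,N]^2$ gives a loop in $K$ which
winds around the upper segment but not around the lower one. So $D_+\ne D_-$.

For each integer $2\le a\le N-3$ put
\[
V_a=(a+\tfrac14,a+\tfrac34)\times(-2,2)\,,\qquad
W_a=[a-\tfrac14,a+\tfrac54]\times[-2,2]\,.
\]
Take the boundary of $[a,a+1]\times[-2,2]$, and replace its four vertical edges that
belong to $G_0$ by the paths from 1) of Lemma \ref{lem:barrier}. By 2) of that lemma,
the resulting loop lies in $K\cup D_+\cup D_-$. By \eqref{eq:cell}, it lies in $W_a$ and
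winds once around every point of $V_a$. Therefore any hole other than $D_\pm$ which
meets $V_a$ is contained in $W_a$.

The holes contained in $W_a$ are the bounded components of $\C\setminus(K\cap W_a)$. Up
to translation, $K\cap W_a$ does not depend on $a$ or $N$, since the same is true of the
labelled edges of $G_0$ whose cells can meet $W_a$. Hence
\[
\Lambda:=1+\sum_{E\subset W_a}(\diam E)^2
\]
does not depend on $a$ or $N$. It is finite by 1) of Theorem \ref{thm:unif}, applied for
a single value of $N$.

Let $\rho$ be admissible for $D_+,D_-$. Integrate the admissibility condition over the
vertical segments across $V_a$, and apply the Cauchy--Schwarz inequality:
\[
\frac12\le\sum_{E\subset W_a}\rho(E)\diam E
\le\Lambda^{1/2}\Big(\sum_{E\subset W_a}\rho(E)^2\Big)^{1/2}\,.
\]
There are $N-4$ values of $a$, and each hole lies in at most two of the sets $W_a$. Thus
$\sum\rho(E)^2\ge(N-4)/(8\Lambda)$.
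\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $N\ge5$, the space $X_N$ is $Q$-Ahlfors regular by Section \ref{sec:limit}. It
satisfies a $(1,1)$-Poincar\'e inequality by Proposition \ref{prop:PI}, and it is a
carpet by Proposition \ref{prop:carpet}. Assertions 1)--3) hold for the inclusion
$f\colon X_N\to\C$ by Sections \ref{sec:rule} and \ref{sec:limit}. Assertion 4) is
Proposition \ref{prop:unif}.

By Lemma \ref{lem:invariant} and Proposition \ref{prop:long}, the numbers $M(K^N)$ are
finite and tend to infinity. Choose a subsequence along which they strictly increase.
The corresponding sets $K^N$ are pairwise quasisymmetrically distinct. Since each $f$ is
quasisymmetric, so are the spaces $X_N$.
\end{proof}

\end{document}
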